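\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\debar}{\bar{\partial}}
\newcommand{\CH}{\mathbf{CH}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\VV}{\mathcal{V}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\re}{Re}

\title{The order of residue currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the Coleff-Herrera product of a complete intersection as an absolutely convergent
integral, constructed without resolution of singularities, and deduce that its order is bounded
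in terms of a {\L}ojasiewicz exponent. For polynomials of degree $d$ in $n$ variables the order is
at most $C_nd^n$. For a single function, the order of $1/f^m$ is $m/(1-\theta)+O(1)$, where
$\theta$ is the exponent in the gradient inequality for $f$.
\end{abstract}

\maketitle

\section{Introduction}

Take a holomorphic function $f\not\equiv 0$ in a domain $X\subseteq\C^n$. By a theorem of
Herrera-Lieberman, \cite{HL}, the limit
\begin{equation}\label{pv}
\frac1f.\,\varphi=\lim_{\epsilon\to 0^+}\int_{\{|f|^2>\epsilon\}}\varphi/f,
\qquad \varphi\in\mathscr{D}_{n,n}(X),
\end{equation}
exists and defines a current. Suppose more generally that $f=(f_1,\ldots,f_p)$ defines a complete
intersection, so that $V=f^{-1}(0)$ has codimension $p$. Coleff-Herrera, \cite{CH}, gave a meaning
to the product $R^f=\debar(1/f_1)\wedge\cdots\wedge\debar(1/f_p)$. Its annihilator is the ideal
$\langle f\rangle$, by Dickenstein-Sessa, \cite{DS}, and Passare, \cite{P}. We will use the
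Bochner-Martinelli description of $R^f$ due to Passare-Tsikh-Yger, \cite{PTY}; see also \cite{A}. Put
\begin{equation*}
\omega(\sigma)=c_p\sum_{j=1}^p(-1)^{j-1}\sigma_j\bigwedge_{k\neq j}d\sigma_k,
\qquad u=\omega\big(\bar f/|f|^2\big),
\end{equation*}
where $c_p\neq0$ is a normalizing constant. Then $R^f.\,\varphi$ is the value at $\lambda=0$ of the
analytic continuation of
\begin{equation}\label{zeta}
\Lambda(\lambda)=\int\debar|f|^{2\lambda}\wedge u\wedge\varphi,
\qquad \varphi\in\mathscr{D}_{n,n-p}(X).
\end{equation}

Bj\"ork-Samuelsson, \cite{BS}, proved that this calculus is very stable: products of smooth
regularizations of the factors converge to $R^f$ at a H\"older rate, however the parameters tend to
zero. This was extended to vector bundles in \cite{LS}. Like the existence theorems, these results
are proved by passing to a resolution of singularities and integrating by parts. The estimates
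therefore involve the $C^M$-norm $\|\varphi\|_M$ for some $M$ that depends on the resolution. They do
not tell how many derivatives $R^f$ really requires, that is, what its order is.

For $p=n$ the question is algebraic. By duality, the order of $R^f$ at a zero of $f$ is the largest $k$
such that $\mathfrak m^k\not\subset\langle f\rangle$, where $\mathfrak m$ is the maximal ideal. For
$p<n$ we know of no earlier general bound in terms of standard invariants of $f$, or of the degrees
in the polynomial case. The closest work is by Mazzilli, \cite{Maz}, who uses Weierstrass preparation
to construct currents of known order that describe $\langle f\rangle$. His currents, however, differ
from those of Coleff-Herrera. In this paper we give a resolution-free formula for $R^f$ itself and
read off a bound for its order. For one function we show that the bound is asymptotically exact.

\smallskip

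Let $x\in V$, and let $\theta_x(f)$ be the infimum of all $\theta\ge0$ such that
\begin{equation}\label{grad}
|f|^{\theta}\le C\,\big|\nabla|f|\big|
\end{equation}
outside $V$ in some neighborhood of $x$. {\L}ojasiewicz proved that $\theta_x(f)<1$; see \cite{Loj}.
We put
\begin{equation*}
\Lo_x(f)=\frac{1}{1-\theta_x(f)}.
\end{equation*}
For $p=1$, \eqref{grad} is the usual gradient inequality, and at an isolated singularity $\Lo_x(f)$ is
the largest polar quotient of Teissier, \cite{T}. We say that $L\ge1$ is a \emph{retraction exponent}
for $f$ at $x$ if there is a continuous map $\rho$ from a neighborhood of $x$ to $V$ such that
\begin{equation}\label{retr}
|z-\rho(z)|\le C|f(z)|^{1/L}.
\end{equation}
Every $L>\Lo_x(f)$ is a retraction exponent; see Lemma \ref{flow}.

Write $\varphi=\sum_I\phi_I\,dz\wedge d\bar z_I$, where $dz=dz_1\wedge\cdots\wedge dz_n$, and let
$\partial^\alpha$ denote holomorphic derivatives. Given a cutoff function $\psi$ that is $1$ near the
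support of $\varphi$ and an integer $M\ge1$, we define a form on $\C^n_z\times\C^n_w$ by
\begin{equation*}
\Phi_M=\psi(z)\,\tau_M\varphi,\qquad
\tau_M\varphi=\sum_I\sum_{|\alpha|<M}\frac{\partial^\alpha\phi_I(w)}{\alpha!}(z-w)^\alpha\,
dz\wedge d\bar w_I .
\end{equation*}
Its restriction to the diagonal is $\varphi$.

\begin{theorem}\label{main}
Let $f=(f_1,\ldots,f_p)$ define a complete intersection $V$ and let $x\in V$. Then the order of
$R^f$ near $x$ is at most
\begin{equation*}
p\,(\Lo_x(f)-1)+1.
\end{equation*}
More precisely, let $L$ be a rational retraction exponent for $f$ at $x$. There are a ball $B$
centered at $x$, a constant $C$, and a subanalytic $2n$-cycle $\Gamma$ in
\begin{equation*}
\{(z,w)\in(B\setminus V)\times V;\ |z-w|\le C|f(z)|^{1/L}\}
\end{equation*}
such that, for every integer $M>p(L-1)$, every $\varphi\in\mathscr{D}_{n,n-p}(B)$, and every cutoff
function $\psi$ as above with compact support in $B$,
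\begin{equation}\label{formula}
R^f.\,\varphi=(-1)^p\int_\Gamma u(z)\wedge d\Phi_M .
\end{equation}
The integral converges absolutely, and for a fixed $\psi$ it is bounded by a constant times
$\sum_I\sum_{|\alpha|\le M}\sup_V|\partial^\alpha\phi_I|$.
\end{theorem}

Thus $R^f$ is a finite sum of holomorphic derivatives of measures carried by $V$. For
$f=(z_1^d,\ldots,z_p^d)$ we have $\Lo_0(f)=d$ and the order is $p(d-1)$, so the bound is off by one.
The proof shows, without Hironaka's theorem, that \eqref{zeta} continues to $\re\lambda>0$ and tends
to the right hand side of \eqref{formula} as $\lambda\to0$. The same idea gives a short
resolution-free proof that the limit \eqref{pv} exists; see Section \ref{proofs}.

For one function, the exponent in Theorem \ref{main} is the correct one for \emph{every} $f$. We
write $\ord_U$ for the order of a current in an open set $U$.

\begin{theorem}\label{exact}
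Let $f\not\equiv0$ be holomorphic in $X$, let $U\Subset X$ be an open set that meets $f^{-1}(0)$,
and let $\Lo$ be the maximum of $\Lo_x(f)$ over $U\cap f^{-1}(0)$. There is a constant $C$ such that,
for all $m\ge1$,
\begin{equation*}
m\Lo-C\le\ord_U\frac{1}{f^m}\le\ord_U\debar\frac{1}{f^m}\le m\Lo .
\end{equation*}
\end{theorem}

No assumption is made on the singularities of $f$. For $p>1$ we prove only the upper bound.

Theorem \ref{main} also gives an effective bound for all Coleff-Herrera currents. If $V$ has pure
codimension $p$, then $\CH_V$ denotes the sheaf of $\debar$-closed $(0,p)$-currents that are
annihilated by the conjugate of the ideal of $V$ and have the standard extension property; see
\cite{Bj} or \cite[Section 3]{BS}.

\begin{theorem}\label{degree}
Let $\mathcal I$ be an ideal generated by polynomials of degree at most $d$ in $\C^n$, whose zero set
$V$ has pure codimension $p\geq 1$. Every section $\mu$ of $\CH_V$ with $\mathcal I\mu=0$ has order at most
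\begin{equation*}
p\binom{n+p-1}{n}d^{\,n}+1 .
\end{equation*}
If $p=1$, the order is at most $(d-1)^n+1$.
\end{theorem}

This applies to Coleff-Herrera products, and to the Andersson-Wulcan currents, \cite{AW}, of minimal
resolutions of Cohen-Macaulay ideals. The exponent $n$ cannot be lowered. Indeed, if
$f=(z_1^d,z_1-z_2^d,\ldots,z_{n-1}-z_n^d)$, then $z_n^{d^n-1}\notin\langle f\rangle$, so $R^f$ has order
at least $d^n-1$.

\smallskip

Several of the ideas we use have a history. Treating $z$ and $\bar z$ as independent variables and
deforming the diagonal is the mechanism behind the double copy formulas for periods; see Brown-Dupont,
\cite{BD}. The form $\Phi_M$ is an almost analytic extension of $\varphi$, and the retraction by the
gradient flow is due to {\L}ojasiewicz. The link between polar curves and the poles of integrals with
two complex powers goes back to Loeser, \cite{Loe}. Our lower bound uses the $\DD$-module form of this
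link, due to Maisonobe, \cite{M}, together with the Hermitian duality of Kashiwara, \cite{K}, and
Sabbah, \cite{S}. Those results do depend on resolution of singularities.

We end the introduction with the computation on which the upper bounds rest. Since $\Phi_M$ contains
$dz$, we have $d\Phi_M=\debar_w\Phi_M+D\Phi_M$, where $D=\debar_z+\partial_w$. The Taylor sum
telescopes under $\partial_w$, so
\begin{equation}\label{DPhi}
D\Phi_M=\debar\psi\wedge\tau_M\varphi+
\psi\sum_{I,j}\sum_{|\alpha|=M-1}\frac{\partial^\alpha\partial_j\phi_I(w)}{\alpha!}(z-w)^\alpha\,
dw_j\wedge dz\wedge d\bar w_I .
\end{equation}
The first term vanishes near the diagonal. Hence the coefficients of $D\Phi_M$ are
$O(|z-w|^{M-1})$, and those of $dD\Phi_M$ are $O(|z-w|^{M-2})$. On the other hand, $\debar_w\Phi_M$
contains $n-p+1$ factors $d\bar w_j$, and $\dim V=n-p$. Stratifying $V$ by complex manifolds we get
\begin{equation}\label{onV}
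d\Phi_M=D\Phi_M\quad\text{on every chain on which } w\in V.
\end{equation}

\section{The case of a plane curve}

We first look at $f=z_1^2-z_2^{2k}$ in $\C^2$. The inequality \eqref{grad} is worst along $z_1=0$, and
$\Lo_0(f)=2k$. Let
\begin{equation*}
\varphi=\bar z_1\,\chi_1(z_1)\,\chi_2(z_2/r)\,dz\wedge d\bar z_2,
\end{equation*}
where $\chi_1=1$ near $0$ and $\chi_2$ is supported in an annulus. For small $r$ we find the action of
$\debar(1/f^m)$ on $\varphi$ by adding the one-variable residues at $z_1=\pm z_2^k$, in which
$\bar z_1$ behaves as a constant. The result is a non-zero constant times
\begin{equation*}
\int\chi_2(z_2/r)\,\bar z_2^{\,k}\,z_2^{k(1-2m)}\,dz_2\wedge d\bar z_2,
\end{equation*}
which has size $r^{2-2k(m-1)}$ for a suitable $\chi_2$. Since $\|\varphi\|_M=O(r^{-M})$, the order is
at least $2k(m-1)-2$. Theorem \ref{exact} says that it is at most $2km$.

The order is thus not controlled by the multiplicity, which is $2$. Nor is it controlled by the
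distance to $V$, since every point is within $|f|^{1/2}$ of $V$. What matters is that a nearby point
of $V$ cannot be chosen continuously. On the segment joining the points $(\pm r^k,r)$ we have
$|f|\le r^{2k}$. A retraction maps this segment to a path in $V$ from one branch to the other. That
path passes through the origin, so some point is moved a distance at least $r\geq |f|^{1/(2k)}$.

Conversely, a retraction $\rho$ leads to a bound for the following reason. The integral of
$\varphi/f^m$ over $\{|f|=\epsilon\}$ depends on $\epsilon$ because the integrand is not closed.
Suppose that $\varphi$ is real analytic and that we replace the variable $\bar z$ by
$\overline{\rho(z)}$. Then the integrand becomes closed, by the argument for \eqref{onV}. For smooth
$\varphi$ there is an error of size $|z-\rho(z)|^{M-1}$, and it has to compensate for the pole.

Two things must be proved. The substitution should not change the limit; this is the content of
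Section \ref{key}. Moreover, the graph of $\rho$, which is merely continuous, has to be replaced by a
chain of finite volume.

\section{Subanalytic chains}

All subanalytic sets below are bounded and subanalytic in the ambient space, and a map is subanalytic
if its graph is such a set. We use the following standard facts, for which we refer to \cite{DM},
\cite{H}, \cite[Section 9.2]{KS}, and \cite{Paw}. The theory can be developed from the Weierstrass
preparation theorem, without resolution of singularities; see \cite{DvD}, \cite{DM}.

\begin{itemize}
\item[a)] If $g,h$ are continuous subanalytic functions on a compact set and $h$ vanishes where $g$
does, then $|h|\le C|g|^{\kappa}$ for some rational $\kappa>0$.
\item[b)] The number of connected components of the fibers of a subanalytic map is bounded.
\item[c)] A compact subanalytic set has a subanalytic triangulation compatible with any finite
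family of subanalytic subsets.
\item[d)] Stokes' formula holds for smooth forms on \emph{chains}, i.e., on finite integer
combinations of oriented subanalytic cells.
\end{itemize}

A chain in a locally closed subanalytic set $W$ is a \emph{cycle in $W$} if its boundary is disjoint
from $W$. Triangulating the pair $(\overline W,\overline W\setminus W)$ shows that chains compute the
Borel-Moore homology of $W$, and likewise relative to a closed subanalytic subset. Thus every class is
represented by a subanalytic cycle, and two homologous cycles differ, in $W$, by the boundary of a
subanalytic chain.

A form on a chain is \emph{tame} if it is a finite sum of terms $a\,dh_1\wedge\cdots\wedge dh_k$, where
$a$ is bounded and measurable and the $h_j$ are real subanalytic functions, in particular bounded.
Let $g\ge0$ be a continuous subanalytic function that is smooth where it is positive. We say that a
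form has \emph{weight} $b$ with respect to $g$ if, on $\{g>0\}$, it can be written
\begin{equation*}
g^{b}\Big(\beta_1+\frac{dg}{g}\wedge\beta_2\Big),\qquad \beta_1,\beta_2\ \text{tame}.
\end{equation*}
Weights add under exterior products, and a form of weight $b$ also has every smaller weight.

\begin{lemma}\label{stokes}
Let $\Gamma$ be a $k$-chain, and let all integrals be taken over $\{g>0\}$.
\begin{itemize}
\item[i)] Tame $k$-forms, and $k$-forms of positive weight, are absolutely integrable on $\Gamma$.
\item[ii)] Let $\beta$ be a smooth $(k-1)$-form near $\overline\Gamma\cap\{g>0\}$. If $\beta$ and
$d\beta$ have positive weight on $\Gamma$ and $\partial\Gamma$, then
$\int_\Gamma d\beta=\int_{\partial\Gamma}\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
The map $h=(h_1,\ldots,h_k)$ has bounded image, and by b) its fibers have a bounded number of isolated
points. The area formula gives $\int|dh_1\wedge\cdots\wedge dh_k|<\infty$. If $0<\delta\le b$ and
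$\delta$ is rational, then $g^b\,dg/g=g^{b-\delta}d(g^\delta)/\delta$, so forms of positive weight are
tame. This proves i).

For ii), apply d) to $\chi(g/\epsilon)\beta$, where $\chi$ is smooth, $0$ near $0$, and $1$ near
$\infty$. The extra term is $(g/\epsilon)\chi'(g/\epsilon)$ times the integrable form
$(dg/g)\wedge\beta$. It tends to $0$ by dominated convergence.
\end{proof}

For completeness we recall the argument of {\L}ojasiewicz that produces retractions.

\begin{lemma}\label{flow}
If \eqref{grad} holds near $x$ with $\theta<1$, then $L=1/(1-\theta)$ is a retraction exponent at $x$.
\end{lemma}

\begin{proof}
For $z\notin V$ close to $x$, let $w(s)$, $0\le s<1$, solve
\begin{equation*}
\dot w=-|f(z)|\,\frac{\nabla|f|}{|\nabla|f||^2}(w),\qquad w(0)=z.
\end{equation*}
Then $|f(w(s))|=(1-s)|f(z)|$, and so $|\dot w|\le C|f(z)|^{1-\theta}(1-s)^{-\theta}$. This is integrable
in $s$. Hence the solution stays near $x$ and converges, uniformly in $z$, to a point
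$\rho(z)\in V$ as $s\to1$. The map $\rho$ is continuous and satisfies \eqref{retr}, and we extend it by
the identity on $V$.
\end{proof}

\section{The key proposition}\label{key}

Fix $x\in V$. For a rational $L\ge1$, a constant $C$, and a small ball $B$ centered at $x$, let
$W_{L,C}$ be the set of $(z,w,\xi)\in(B\setminus V)\times V\times\C^p$ such that
\begin{equation*}
|z-w|\le C|f(z)|^{1/L},\qquad|\xi|\le2,\qquad\xi\cdot f(z)=|f(z)| .
\end{equation*}
Here the dot is the bilinear product. This set is subanalytic, and its projection to $B\setminus V$ is
proper.

Whenever $z\notin V$ and $\xi\cdot f(z)=|f(z)|$, we put $\sigma=\xi/|f(z)|$ and write $\omega$ for
$\omega(\sigma)$. Since $\omega(h\sigma)=h^p\omega(\sigma)$ for scalar functions $h$,
\begin{equation}\label{omega}
\omega=|f(z)|^{-p}\,\omega(\xi),\qquad d\omega\wedge dz=0 .
\end{equation}
The second identity holds because $d\omega\wedge dz$ is a holomorphic $(n+p)$-form in $(z,\sigma)$,
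while the manifold $\{\sigma\cdot f(z)=1\}$ has dimension $n+p-1$. For $\xi=\overline{f(z)}/|f(z)|$ we
have $\omega=u$.

\begin{proposition}\label{keyprop}
There are $L_1$, $C_1$, and, for every sufficiently small ball $B$ centered at $x$, a continuous
subanalytic section $\Gamma_1$ of $W_{L_1,C_1}\to B\setminus V$ with the following property. If $M$ is
large enough and $\varphi\in\mathscr{D}_{n,n-p}(B)$, then \eqref{zeta} continues holomorphically from
$\re\lambda>p$ to $\re\lambda>0$, and
\begin{equation*}
\lim_{\lambda\to0^+}\Lambda(\lambda)=(-1)^p\int_{\Gamma_1}\omega\wedge d\Phi_M .
\end{equation*}
\end{proposition}

\begin{proof}
Let $w(z,s)$, $\xi(z,s)$, and $\kappa$ be given by Lemma \ref{deform} below, and put $L_1=1/\kappa$.
Let $H$ be the graph of $(w,\xi)$ over $(B\setminus V)\times[0,1]$, and let $\Delta$ and $\Gamma_1$ be
its faces $s=0$ and $s=1$. We orient $H$ so that $\partial H=\Gamma_1-\Delta$ over $B\setminus V$. The
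boundary over $\partial B$ plays no role, since $\Phi=\Phi_M$ vanishes there.

On $H$, the function
\begin{equation*}
P=f(z)\cdot\overline{f(w)}
\end{equation*}
is non-zero for $s<1$, zero for $s=1$, and equal to $|f(z)|^2$ on $\Delta$. It therefore has a
continuous argument $\vartheta$ on $\{s<1\}$ that vanishes on $\Delta$. Divide $\{s<1\}$ into finitely
many connected subanalytic sets on each of which $P$ stays in one quadrant. On each of them
$\vartheta$ differs by a constant from a standard branch of the argument, so $\vartheta$ is bounded and
subanalytic. Adding $\vartheta$ as a coordinate, we may regard
$P^\lambda=|P|^\lambda e^{i\lambda\vartheta}$ as a smooth function where $P\ne0$.

For $s<1$ we have $\sigma=\overline{f(w)}/P$. So $P^\lambda$ and $\sigma$ are, locally, holomorphic
functions of $(z,\bar w)$, and $dP^\lambda\wedge\omega$ is a $p$-form in the $2n$ differentials
$dz_j,d\bar w_j$. The form $\debar_w\Phi$ has degree $2n-p+1$ in the same differentials, and hence
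$dP^\lambda\wedge\omega\wedge\debar_w\Phi=0$. Together with \eqref{omega} this gives
\begin{equation*}
d\big(dP^\lambda\wedge\omega\wedge\Phi\big)=(-1)^p\,dP^\lambda\wedge\eta,
\qquad\eta:=\omega\wedge D\Phi .
\end{equation*}
Since $|P|\le C|f(z)|$, the form $\omega$ has weight $-p$ with respect to $|P|$, and $dP^\lambda$ has
weight $\re\lambda$. Moreover, the restriction of $dP^\lambda\wedge\omega\wedge\Phi$ to $\Delta$ is the
integrand in \eqref{zeta}. Lemma \ref{stokes} with $g=|P|$ yields
\begin{equation}\label{step1}
\Lambda(\lambda)=(-1)^{p-1}\int_H dP^\lambda\wedge\eta,\qquad\re\lambda>p .
\end{equation}

Now choose $M$ so that $(M-2)\kappa\ge p+1$. On $H$ we have $|z-w|\le C|f(z)|^\kappa$. By
\eqref{DPhi} and \eqref{omega}, both $\eta$ and $d\eta=\pm\,\omega\wedge dD\Phi$ are then $|f(z)|$ times
tame forms. Furthermore, $\eta=0$ on $\Delta$. Applying Lemma \ref{stokes} to $P^\lambda\eta$, again
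with $g=|P|$, turns \eqref{step1} into
\begin{equation*}
\Lambda(\lambda)=(-1)^p\int_HP^\lambda\,d\eta .
\end{equation*}
The form $d\eta$ is absolutely integrable, and $|P|$ and $\vartheta$ are bounded. The right hand side
is therefore holomorphic for $\re\lambda>0$, and it tends to $(-1)^p\int_Hd\eta$ as $\lambda\to0^+$.
Finally, Lemma \ref{stokes} with $g=|f(z)|$, followed by \eqref{onV}, shows that
\begin{equation*}
\int_Hd\eta=\int_{\Gamma_1}\omega\wedge D\Phi=\int_{\Gamma_1}\omega\wedge d\Phi . \qedhere
\end{equation*}
\end{proof}

\subsection{The deformation lemma}
It remains to deform the diagonal into $V$ while keeping the direction of $f$ almost fixed.

\begin{lemma}\label{deform}
If $B$ is a small ball centered at $x$, then there are a rational $\kappa\in(0,1]$ and continuous
subanalytic maps $w(z,s)\in X$ and $\xi(z,s)\in\C^p$ on $(\overline B\setminus V)\times[0,1]$ such that
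\begin{itemize}
\item[i)] $w(z,0)=z$, and $w(z,s)\in V$ if and only if $s=1$;
\item[ii)] $|z-w|\le C|f(z)|^\kappa$;
\item[iii)] $|\xi|\le2$ and $\xi\cdot f(z)=|f(z)|$;
\item[iv)] if $s<1$, then $P=f(z)\cdot\overline{f(w)}\neq0$ and $\xi=|f(z)|\,\overline{f(w)}/P$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $B_1\Subset X$ be a ball centered at $x$. Let $Y\subset\overline B_1\times\PP^{p-1}$ be the closure
of the graph of $z\mapsto[f(z)]$, $z\in\overline B_1\setminus V$, and let $E$ be the part of $Y$ over $V$.
We identify $Y\setminus E$ with $\overline B_1\setminus V$.

Triangulate $Y$ so that $E$ is a full subcomplex. Each point of the open star of $E$ can be written
$(1-r)a+rb$ with $0\le r<1$, where $a\in E$ and $b$ lies in a face disjoint from $E$. Replacing $r$ by
$(1-s)r$ defines a continuous subanalytic deformation $h_s$ of the compact neighborhood
$\{r\le1/2\}$ of $E$. It fixes $E$, and a point outside $E$ reaches $E$ precisely when $s=1$. By a),
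$h_s$ moves a point over $z$ a distance at most $C|f(z)|^\kappa$.

If $B$ is small, this neighborhood contains the part of $Y$ over $\overline B$. Write
$h_s(z)=(w,[y])$. Then i) and ii) hold. After shrinking $B$, the point $[y]$ is so close to $[f(z)]$
that $|f(z)\cdot\bar y|\ge|f(z)||y|/2$. Put $\xi=|f(z)|\,\bar y/(f(z)\cdot\bar y)$. Then iii) holds, and
so does iv), since $[y]=[f(w)]$ for $s<1$.
\end{proof}

\section{Polar curves and the lower bound}\label{lower}

In this section $f$ is a single function. We begin with the classical description of $\Lo_x(f)$ by
divisors; cf.\ \cite{LT}. Let $\nu\colon\tilde X\to X$ be the normalized blow-up of the ideal
generated by the partial derivatives of $f$. For an irreducible component $E$ of
$\{f\circ\nu=0\}$, let $a_E$ and $b_E$ be the orders of vanishing along $E$ of $f$ and of this ideal.

The form $d(f\circ\nu)$ vanishes to order exactly $a_E-1$ along $E$, so $b_E\le a_E-1$. Also, $f\circ\nu$
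is constant on each component of the exceptional divisor. A meromorphic function on a normal space is
locally bounded precisely when it has no poles. Hence \eqref{grad} holds near $x$ if and only if
$\theta a_E\ge b_E$ whenever $x\in\nu(E)$. The infimum $\theta_x(f)$ is thus attained, and
\begin{equation}\label{rees}
\Lo_x(f)=\max_{x\in\nu(E)}\frac{a_E}{a_E-b_E}\le1+\max_{x\in\nu(E)}b_E .
\end{equation}
In particular, the maximum $\Lo$ in Theorem \ref{exact} exists and is rational.

\begin{proposition}\label{lowerprop}
With the notation of Theorem \ref{exact}, $\ord_U(1/f^m)\ge m\Lo-C$ for all $m\geq 1$.
\end{proposition}

The proof has three steps. We find a polar curve on which $f$ behaves like the power $t^{\Lo}$ of a
coordinate $t$. We deduce that the $b$-function of $f^{-m}$ along $t=0$ has a root of size $m\Lo$.
Then we show that large roots force a large order.

\begin{lemma}\label{polar}
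There are a point of $U\cap f^{-1}(0)$, coordinates $(t,z')$ centered there, and a holomorphic arc
$\tau\mapsto z(\tau)$ through that point, such that $ft\neq0$ at $z(\tau)$ for $\tau\neq0$, and
\begin{equation*}
\frac{df}{f}=\big(\Lo+O(\tau)\big)\frac{dt}{t}
\end{equation*}
as covectors on $\C^n$ at $z(\tau)$.
\end{lemma}

\begin{proof}
Choose $E$ such that $\nu(E)$ meets $U$ and $\Lo=a/(a-b)$, where $a=a_E$ and $b=b_E$. Near a generic
point $e\in E\cap\nu^{-1}(U)$ the space $\tilde X$ is smooth, and there is a coordinate $\tau$ such that
$f=\tau^a$ and $\partial_jf=\tau^b\xi_j$, with $\xi(e)\ne0$. The map
$(z,[\xi])\colon\tilde X\to X\times\PP^{n-1}$ is finite, so we may assume that its restriction to $E$ is
an immersion at $e$.

After an affine change of coordinates, $\nu(e)=0$ and $\xi_j(e)=0$ for $j\ge2$. Put
$z'=(z_2,\ldots,z_n)$ and $y=(\xi_2,\ldots,\xi_n)/\xi_1$. On $\tilde X$ we have
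\begin{equation}\label{contact}
\xi_1\,(dz_1+y\cdot dz')=a\tau^{a-b-1}d\tau .
\end{equation}
Hence $dz_1+y\cdot dz'$ vanishes on $E$. It follows that $dz_1=0$ on $T_eE$, and that $(dz',dy)$ maps
$T_eE$ isomorphically onto a Lagrangian subspace of $\C^{n-1}\times\C^{n-1}$. Choose a symmetric
matrix $S$ whose graph is transversal to this subspace. The equation $y=Sz'$ then defines a smooth
curve through $e$, transversal to $E$, and $\tau$ is a coordinate on it.

Put $t=z_1+z'\cdot Sz'/2$. At the points of the curve, $df=\tau^b\xi_1\,dt$ as covectors on $\C^n$. By
\eqref{contact}, on the curve
\begin{equation*}
\xi_1t=\frac{a}{a-b}\,\tau^{a-b}\big(1+O(\tau)\big).
\end{equation*}
Since $df/f=\tau^{b-a}\xi_1t\cdot dt/t$, the lemma follows.
\end{proof}

From now on we work with germs at the point given by Lemma \ref{polar}. Let $\DD$ be the ring of
holomorphic differential operators and let $\MM=\mathcal O[1/(ft)]$. For $v\in\MM$, let $b_v(s)$ be the
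monic polynomial of least degree such that $b_v(s)\,vt^s\in\DD[s]\,vt^{s+1}$. Its roots are rational.

\begin{lemma}\label{root}
There is a constant $c$ such that $m\Lo+c$ is a root of $b_{f^{-m}}$ for all large $m$.
\end{lemma}

\begin{proof}
Let $s=(s_1,s_2)$, and for $k\in\Z^2$ put
\begin{equation*}
N_k=\DD[s]\,f^{s_1+k_1}t^{s_2+k_2}\subset\tilde N:=\MM[s]\,f^{s_1}t^{s_2}.
\end{equation*}
For a subquotient $Q$ of some $N_k$, let $Z(Q)\subset\C^2$ be the zero set of its annihilator in
$\C[s]$. As $Q$ is finitely generated and $\C[s]$ is central, $Z(Q)$ is the set of points at which the
localization of $Q$ is non-zero. We use two results of Maisonobe,
\cite[R\'esultats 1--3 and 6, Propositions 8 and 9]{M}.
\begin{itemize}
\item[(M1)] Filter $\DD[s]$ by the order of operators, with $s_1,s_2$ of degree $0$. For a good
filtration of $Q$, the support of $\gr Q$ in $T^*X\times\C^2$ is a finite union of products of conic
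Lagrangian sets and algebraic sets, and it projects onto $Z(Q)$. In particular it contains
$\{(0,0)\}\times Z(Q)$.
\item[(M2)] The set $Z=Z(N_0/N_{(1,1)})$ is a finite union of lines and points. If $s^0\ne0$ and
$(0,0,s^0)$ lies in the closure of
$\{(z,\,s_1df/f+s_2dt/t,\,s);\ ft\ne0\}\subset T^*X\times\C^2$, then $Z$ contains a line parallel to
$s^0$.
\end{itemize}
By Lemma \ref{polar} and (M2), $Z$ contains a line $\ell$ parallel to $(1,-\Lo)$.

Let $Q=N_0/N_{(0,1)}$, so that $Z(Q)\subset Z$. We claim that $Z(Q)$ also contains a line parallel to
$\ell$. Suppose not. We can then choose $\alpha\in\ell$ such that $\alpha+\Z^2$ avoids both $Z(Q)$ and
the components of $Z$ that are not lines parallel to $\ell$. Localize at $\alpha$. Since
$Z(N_k/N_{k+l})=Z(N_0/N_l)-k$, we get $N_k=N_{k+(0,1)}$ for every $k$. For a large integer $K$ we have
$\alpha+(0,K)\notin Z$, and therefore
\begin{equation*}
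N_0=N_{(0,K)}=N_{(1,K+1)}=N_{(1,1)}
\end{equation*}
after localization. This contradicts $\alpha\in Z$. Hence $Z(Q)$ contains a line $s_2+\Lo s_1=c$.

We now specialize $s_1$, by an argument similar to one in \cite{BVWZ}. Put
$Q'=Q/(s_2+\Lo s_1-c)Q$. Localized at the generic point of the line, $Q$ is non-zero and is killed by
a power of $s_2+\Lo s_1-c$. So $Z(Q')$ is the whole line. The module $\gr Q'$ is finitely generated over
a commutative Noetherian ring, and each of its associated primes contains at most one of the elements
$s_1+m$. Thus $s_1+m$ is injective on $\gr Q'$ for large $m$. For such $m$, (M1) and Nakayama's lemma give
\begin{equation*}
\gr\big(Q'/(s_1+m)Q'\big)=\gr Q'/(s_1+m)\gr Q'\neq0 .
\end{equation*}
This means that $s_2-m\Lo-c$ is not surjective on $Q/(s_1+m)Q$.

It remains to identify this module. The kernels of the elements $s_1+j$, $j\in\Z$, on the Noetherian
module $N_0/N_{(1,1)}$ form a direct sum, so only finitely many are non-zero. The module $\tilde N/N_0$
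is filtered by the translates $N_{(-k,-k)}/N_{(1-k,1-k)}$, $k\ge1$, on which $s_1+m$ acts as $s_1+m+k$
does on $N_0/N_{(1,1)}$. Hence $s_1+m$ is injective on $\tilde N/N_0$ for large $m$. In other words,
$N_0\cap(s_1+m)\tilde N=(s_1+m)N_0$. Putting $s_1=-m$ therefore gives an isomorphism
\begin{equation*}
Q/(s_1+m)Q\simeq\DD[s_2]f^{-m}t^{s_2}\big/\DD[s_2]f^{-m}t^{s_2+1}.
\end{equation*}
The right hand side is killed by $b_{f^{-m}}(s_2)$, which must then vanish at $m\Lo+c$.
\end{proof}

Let $\iota(v)$ be the principal value distribution of $v\in\MM$. The map $\iota$ is injective and
$\DD$-linear, and $\iota(f^{-m})$ is the current $1/f^m$; see \cite{HL}, \cite{Bj}.

\begin{lemma}\label{rootorder}
There is a constant $C$ such that, if $v\in\MM$ and $\iota(v)$ has order at most $k$ near $0$, then all
roots of $b_v$ are at most $k+C$.
\end{lemma}

\begin{proof}
Let $\MM^\dagger$ be the $\overline{\DD}$-module of $\DD$-linear maps from $\MM$ to germs of
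distributions. By Kashiwara, \cite{K}, $\MM\mapsto\MM^\dagger$ is an exact anti-equivalence between
regular holonomic $\DD$-modules and regular holonomic $\overline{\DD}$-modules. So the elements of a
proper submodule of $\MM^\dagger$ all vanish on some non-zero submodule of $\MM$. Since $\iota$ is
injective, $\MM^\dagger=\overline{\DD}\iota$.

Let $\VV^\bullet$ be the Kashiwara-Malgrange filtrations along $t=0$, indexed so that $v\in\VV^a\MM$ if
and only if all roots of $b_v$ are at most $-a$. Sabbah, \cite[Section 3]{S}, proves that for
$0<\alpha\le1$ the residue of $|t|^{2\lambda}T(v)$ at $\lambda=-\alpha$ induces a non-degenerate pairing
between $\gr^\alpha_{\VV}\MM$ and $\gr^\alpha_{\VV}\MM^\dagger$. In particular:
\begin{itemize}
\item[(S)] If $0<\alpha\le1$ and $-\alpha$ is the largest root of $b_v$, then for some
$T\in\VV^\alpha\MM^\dagger$ the meromorphic continuation of $|t|^{2\lambda}T(v)$ has a pole at
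$\lambda=-\alpha$.
\end{itemize}
The module $\VV^{>0}\MM^\dagger$ is finitely generated over the ring generated by
$\overline{\mathcal O}$, $\bar t\partial_{\bar t}$, and $\partial_{\bar z'}$. Choose generators
$\bar P_i\iota$, and let $C_0$ be the largest order of the operators $\bar P_i$. Moving $|t|^{2\lambda}$
past an element of this ring only replaces $\bar t\partial_{\bar t}$ by
$\bar t\partial_{\bar t}-\lambda$, which creates no poles. In (S) we may therefore take $T$ to be one of
the $\bar P_i\iota$.

Now let $r$ be the largest root of $b_v$. We may assume that $r\ge0$, and we write $r=j-\alpha$ with $j$
a positive integer and $0<\alpha\le1$. Since $b_{t^jv}(s)=b_v(s+j)$, (S) applies to $t^jv$. Thus
\begin{equation*}
|t|^{2\lambda}t^j\,\bar P_i\iota(v)
\end{equation*}
has a pole at $\lambda=-\alpha$ for some $i$. But $\bar P_i\iota(v)$ has order at most $k+C_0$, and
$|t|^{2\lambda}t^j$ is a holomorphic function of $\lambda$ with values in $C^{k+C_0}$ as long as
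$2\re\lambda+j>k+C_0$. Hence $j-2\alpha\le k+C_0$, and so $r\le k+C_0+1$.
\end{proof}

Lemmas \ref{root} and \ref{rootorder} give Proposition \ref{lowerprop} for large $m$. Increasing $C$
takes care of the remaining $m$.

\section{Proofs and extensions of Theorems \ref{main}--\ref{degree}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\rho$ satisfy \eqref{retr}, and let $B$ be a small ball centered at $x$. The map
\begin{equation*}
z\mapsto\big(z,\rho(z),\overline{f(z)}/|f(z)|\big)
\end{equation*}
is a proper map from $B\setminus V$ to the subset of $W_{L,C}$ where $\xi=\overline{f(z)}/|f(z)|$. It
defines a Borel-Moore class there, and we let $\Gamma$ be a subanalytic cycle in this class. Since $\xi$
is a function of $z$ on $\Gamma$, we may regard $\Gamma$ as a cycle in the variables $(z,w)$, and
$\omega=u$ on it.

We first compare $\Gamma$ with the section $\Gamma_1$ of Proposition \ref{keyprop}, which we write
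$z\mapsto(z,w_1(z),\xi_1(z))$. For $0\le s\le1$ put
\begin{equation*}
z_s=(1-s)z+sw_1(z),\qquad w_s=\rho(z_s),\qquad
\xi_s=(1-s)\frac{\overline{f(z)}}{|f(z)|}+s\xi_1(z).
\end{equation*}
The notation is consistent at $s=1$, because $\rho$ is the identity on $V$. As $f(w_1(z))=0$, both
$|z_s-z|$ and $|f(z_s)|$ are $O(|f(z)|^{1/L_1})$. Hence $|w_s-z|=O(|f(z)|^{1/(LL_1)})$. So
$(z,w_s,\xi_s)$ is a proper homotopy in $W'=W_{LL_1,C'}$ for some $C'$, and there is a subanalytic chain
in $W'$ whose boundary in $W'$ is $\Gamma_1-\Gamma$.

On this chain $\omega\wedge d\Phi_{M'}$ is closed, by \eqref{omega}. If $M'$ is large, it has positive
weight with respect to $|f(z)|$, by \eqref{onV} and \eqref{DPhi}. Lemma \ref{stokes} and Proposition
\ref{keyprop} now give
\begin{equation}\label{largeM}
R^f.\,\varphi=(-1)^p\int_{\Gamma_1}\omega\wedge d\Phi_{M'}=(-1)^p\int_\Gamma u\wedge d\Phi_{M'} .
\end{equation}

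Next we lower $M'$ to $M$. All weights are now taken on $\Gamma$ with respect to $g=|f(z)|$. By
\eqref{omega}, $u$ has weight $-p$. Put $\zeta=z-w$. Then $\zeta=g^{1/L}\zeta'$ with $\zeta'$ bounded
and subanalytic, so each $\zeta_j$ and each $d\zeta_j$ has weight $1/L$. Since $w\in V$, any product
of more than $n-p$ of the differentials $dw_j$ vanishes. Expanding $dz=\bigwedge_j(dw_j+d\zeta_j)$, we
see that
\begin{equation*}
dz\ \text{ has weight }\ \frac pL,\qquad dw_j\wedge dz\ \text{ has weight }\ \frac{p+1}{L}.
\end{equation*}
The term $\debar\psi\wedge\tau_M\varphi$ in \eqref{DPhi} is supported where $|\zeta|$, and hence $g$, is
bounded from below. It follows from \eqref{onV} and \eqref{DPhi} that, for $M'\ge M$, the forms
\begin{equation*}
u\wedge d\Phi_M,\qquad u\wedge d\Phi_{M'},\qquad u\wedge(\Phi_{M'}-\Phi_M)
\end{equation*}
all have weight $(M+p)/L-p$. This is positive precisely when $M>p(L-1)$. By Lemma \ref{stokes}, applied
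to the third form, we may then replace $M'$ by $M$ in \eqref{largeM}, and the integral converges
absolutely.

The integrand is a finite sum of terms $\partial^\alpha\phi_I(w)$, $|\alpha|\le M$, times integrable
forms that depend on $\psi$ but not on $\varphi$. This gives the stated estimate. Finally, let $M$ be the
integer part of $p(\Lo_x(f)-1)+1$. By Lemma \ref{flow} we may take a rational $L>\Lo_x(f)$ so close to
$\Lo_x(f)$ that $M>p(L-1)$. This gives the bound for the order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
By Lemma \ref{flow} and \eqref{rees}, $\Lo$ is a rational retraction exponent for $f$ at each point of
$U\cap f^{-1}(0)$. Hence $m\Lo$ is one for $f^m$. By Theorem \ref{main}, the order of $\debar(1/f^m)$ is at
most the least integer greater than $m\Lo-1$, and this is at most $m\Lo$.

Let $\chi$ be a cutoff function. On the interior of $\{\chi=1\}$, the current $1/f^m$ differs by a smooth
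function from the convolution of $\chi\,\debar(1/f^m)$ with the Bochner-Martinelli kernel. That kernel
is locally integrable, which gives the middle inequality. The first inequality is Proposition
\ref{lowerprop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}]
Let $f_1,\ldots,f_p$ be generic linear combinations of the generators of $\mathcal I$. They define a
complete intersection that contains $V$, and they annihilate $\mu$. Hence locally $\mu=AR^f$ with $A$
holomorphic; see \cite{Bj} or \cite[Theorem 4.1]{A}. By Theorem \ref{main} it is enough to show that
$\Lo_x(f)\le K+1$, where $K=(d-1)^n$ if $p=1$ and $K=\binom{n+p-1}{n}d^n$ in general.

This is a routine consequence of an inequality of Ein-Lazarsfeld, \cite[Proposition 3.1]{EL}. Let an
ideal sheaf on a projective manifold be generated by sections of an ample line bundle. Then its order
along any exceptional divisor of its normalized blow-up is at most the top self-intersection number of
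the bundle. For $p=1$ and $d\ge2$, apply this to the partial derivatives of $f$, viewed as sections of
$\mathcal O(d-1)$ on $\PP^n$, and use \eqref{rees}. The case $d=1$ is trivial.

For $p>1$, consider $F(z,y)=f_1(z)+\sum_{j\ge2}y_jf_j(z)$. Its partial derivatives extend to sections of
$\mathcal O(d,1)$ on $\PP^n\times\PP^{p-1}$, and this bundle has self-intersection number $K$. By
\eqref{rees},
\begin{equation*}
|F|^\theta\le C|dF|,\qquad\theta=K/(K+1),
\end{equation*}
near the compact set $\{x\}\times\{|y_j|\le1\}$. Suppose that $z\notin V$ is close to $x$ and that
$|f_1(z)|$ is the largest of the $|f_j(z)|$. Take $y_j=\overline{f_j(z)/f_1(z)}$. Then
$F=|f|^2/\bar f_1$ and $d_zF=\partial|f|^2/\bar f_1$, while $|d_yF|\le|f|$. Hence
\begin{equation*}
|f|^\theta\le C\big(\big|\nabla|f|\big|+|f|\big).
\end{equation*}
Since $\theta<1$, the last term can be absorbed near $x$. The other indices are treated in the same way.
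Thus \eqref{grad} holds with this $\theta$, and $\Lo_x(f)\le K+1$.
\end{proof}

We finish with three extensions.

\begin{remark}[Principal values]
Here is a proof that the limit \eqref{pv} exists which avoids both resolution of singularities and
analytic continuation. For $p=1$ the flow in Lemma \ref{flow} preserves the argument of $f$, so its graph
lies in
\begin{equation*}
\{(z,w,s);\ z\in B\setminus V,\ 0\le s\le1,\ f(w)=(1-s)f(z),\ |z-w|\le C|f(z)|^{1/L}\}.
\end{equation*}
Using relative Borel-Moore homology, we find a subanalytic chain $H$ in this set whose boundary is a chain
in $\{s=1\}$ minus the diagonal in $\{s=0\}$. On $H$ the function $P=f(z)\overline{f(w)}$ is real and
non-negative.

Let $\varphi\in\mathscr{D}_{n,n}(B)$, and define $\Phi=\Phi_M$ as before, with $M\ge L+1$. Now $\Phi$
contains all the differentials $dz_j$ and $d\bar w_j$, so $dP\wedge\Phi=0$ and $d\Phi=D\Phi$. If $\chi$
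is smooth and vanishes near $0$, Stokes' formula gives
\begin{equation*}
\int\chi(|f|^2/\epsilon)\frac{\varphi}{f}=-\int_H\chi(P/\epsilon)\frac{D\Phi}{f(z)} .
\end{equation*}
The form $D\Phi/f(z)$ is tame, hence integrable. By dominated convergence we may first let $\chi$ tend to
the characteristic function of $(1,\infty)$ and then let $\epsilon\to0$. Thus \eqref{pv} exists and
equals $-\int_{H\cap\{s<1\}}D\Phi/f(z)$.
\end{remark}

\begin{remark}[Mixed currents]
Suppose that $(f_1,\ldots,f_p,g)$ defines a complete intersection, and let $\zeta$ be a new variable.
Then $(\zeta g,f_1,\ldots,f_p)$ defines a complete intersection in $X\times\C$, and its Coleff-Herrera
product is
\begin{equation*}
\debar\frac1\zeta\wedge\frac1gR^f+\frac1\zeta\,\debar\frac1g\wedge R^f .
\end{equation*}
Only the first term acts on test forms $\chi(\zeta)\,d\zeta\wedge\varphi(z)$. So the order of the mixed
current $(1/g)R^f$ is at most the order of this product, to which Theorems \ref{main} and \ref{degree}
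apply. In particular it is at most $C_nd^{\,n+1}$ for polynomials of degree at most $d$.
\end{remark}

\begin{remark}[Retractions]
Let $p=1$, and let $L$ be a rational retraction exponent for $f$ at $x$. By Theorem \ref{main} applied to
$f^m$, the order of $\debar(1/f^m)$ in a fixed neighborhood of $x$ is at most $mL$ for all $m$. Theorem
\ref{exact} then gives $L\ge\Lo_x(f)$. Consequently, the exponent in the gradient inequality, the best
H\"older exponent of a retraction as in \eqref{retr}, and the growth of the orders of the currents
$1/f^m$ determine each other.
\end{remark}

\end{document}
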